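# A short proof of modified scattering for the 1D cubic NLS with a non-generic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pusateri proved sharp decay and modified scattering for small solutions of the one-dimensional cubic NLS with a potential that has no bound states and has an even or odd zero-energy resonance. We give a short, elementary proof. After the solution is divided by the resonance, its self-similar profile and its distorted Fourier profile have equivalent $H^1$ norms, uniformly in time. The Hayashi–Naumkin argument for $V=0$ then applies with one extra scalar term, which Plancherel's theorem controls. The proof needs only $\langle x\rangle^2V\in L^1$, in place of $\langle x\rangle^\gamma V\in L^1$ with $\gamma>5/2$.

## 1. Introduction

### 1.1 The theorem

Consider
$$
i\partial_tu+Hu+\lambda|u|^2u=0,\qquad u(0)=u_0,\qquad H=-\partial_x^2+V,\quad\lambda=\pm1, \tag{1}
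$$
on the line. We assume that $V$ is real and that:

- **(A1)** $\langle x\rangle^2V\in L^1$, where $\langle x\rangle=(1+x^2)^{1/2}$.
- **(A2)** $H$ has no discrete spectrum, that is, $H\ge0$.
- **(A3)** The equation $\varphi''=V\varphi$ has a real solution, the *resonance*, with $\varphi(+\infty)=1$ and $\varphi(-\infty)\in\{1,-1\}$.

An even or odd resonance satisfies (A3).

For $\pm k>0$, let $E(x,k)$ be the solution of $-E''+VE=k^2E$ such that, for some numbers $\tau(k)$ and $\rho(k)$,
$$
E=\tau(k)e^{ikx}+o(1)\quad(x\to\pm\infty),\qquad E=e^{ikx}+\rho(k)e^{-ikx}+o(1)\quad(x\to\mp\infty). \tag{2}
$$
In terms of the Jost solutions and the transmission coefficient, $E=T(|k|)\psi_\pm(x,|k|)$. The distorted Fourier transform is
$$
\mathcal Fh(k)=\frac1{\sqrt{2\pi}}\int\overline{E(x,k)}\,h(x)\,dx .
$$
All constants below depend only on $V$.

**Theorem.** *Assume (A1)–(A3). There are $\varepsilon_0,C_0>0$ such that, if $\|u_0\|_{H^1}+\|xu_0\|_2\le\varepsilon\le\varepsilon_0$, then (1) has a unique solution $u\in C(\mathbb R;H^1)$. With $g(t)=\mathcal F(e^{-itH}u(t))$ and $\kappa=C_0\varepsilon^2$, the following hold.*

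*(a) For all $t\in\mathbb R$,*
$$
\|u(t)\|_\infty\lesssim\varepsilon\langle t\rangle^{-1/2},\qquad\|g(t)\|_\infty+\langle t\rangle^{-\kappa}\|\partial_kg(t)\|_2\lesssim\varepsilon .
$$

*(b) There is $W\in L^\infty$ such that, for $t\ge1$,*
$$
\Big\|g(t)\exp\Big(-\frac{i\lambda}2\int_0^t|g(s)|^2\frac{ds}{1+s}\Big)-W\Big\|_\infty\lesssim\varepsilon^3t^{-1/4+\kappa}.
$$

*(c) There is $\widetilde W$ with $|\widetilde W|=|W|$ such that, uniformly for $t\ge1$ and $x\in\mathbb R$,*
$$
u(t,x)=\frac{e^{-ix^2/4t}}{\sqrt{-2it}}\,\varphi(x)\,\widetilde W(y)\,e^{\frac{i\lambda}2|W(y)|^2\log t}+O(\varepsilon t^{-3/4+\kappa}),\qquad y=-\frac x{2t}.
$$

The asymptotics as $t\to-\infty$ follow by applying (b) and (c) to the solution $\overline{u(-t)}$.

This contains the main theorem of Chen and Pusateri [3, Theorem 1.1]. They bound $\|\partial_kg\|_2$ by $\varepsilon\langle t\rangle^\alpha$ for a given $\alpha\in(0,1/4)$. This follows from (a) once $C_0\varepsilon_0^2\le\alpha$. (In [3] too, $\varepsilon_0$ is chosen after $\alpha$; see Proposition 1.10 there.)

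For an odd resonance, their bounds are stated with $\operatorname{sgn}(k)\mathcal F$ in place of $\mathcal F$. Lemma 1 shows that their hypothesis (A2) rules this case out, because a resonance with a zero forces a negative eigenvalue. Formula (c) is compared with theirs in Section 5.

### 1.2 Previous work

For $V=0$ the result is due to Hayashi and Naumkin [7]. Generic potentials, and non-generic ones under conditions that force $g(t,0)=0$, were treated by I. Naumkin [11, 12], Delort [4], Germain–Pusateri–Rousset [6] and Chen–Pusateri [2]. Stewart [14] gave a simpler approach that works for $\gamma>2$, but he also assumes $g(t,0)=0$.

Without that assumption, the only proof I know is the one in [3], for $\gamma>5/2$. It decomposes the "nonlinear spectral distribution", the integral of a product of four generalized eigenfunctions. It estimates the pieces using pseudodifferential bounds, a trilinear commutation identity, smoothing and local decay estimates, and stationary phase for principal value integrals. The same steps are used for even and for odd resonances.

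Polneau [13] recently extended that method to all non-generic potentials without bound states and with $\gamma>5/2$, up to times $\exp(c/\varepsilon^2)$. It is also noted in [13] that the argument of [3] needs only (A3) rather than parity.

### 1.3 What is new

The main contribution is the proof. It uses no nonlinear spectral distribution, no multilinear oscillatory integrals and no frequency decomposition. It also lowers the decay hypothesis to $\gamma=2$ and gives the uniform formula (c).

The new ingredient is Proposition 3. Write
$$
u(t,x)=(-2it)^{-1/2}e^{-ix^2/4t}\,\varphi(x)\,v(t,-x/2t).
$$
Then the map $v\mapsto g$ is an isomorphism of $H^1$, uniformly in $t$, and it is close to the identity as a map from $H^1$ to $L^\infty$. Without the factor $\varphi$, this is the factorization method of [7, 11, 12], whose $H^1$ estimate loses a term $t^{1/2}|v(t,0)|$ (see [12, Section 3]). The factor $\varphi$ removes that loss.

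The other ideas have precedents:

- The factorization of $H$ through a positive solution is classical. Its link with the Zakharov–Shabat system is developed in [5]. A related factorization is used for a resonant Klein–Gordon problem in [10].
- Distorted and flat Galilean vector fields are compared in [8, 14].
- The contribution of the resonance to a localized nonlinearity is isolated in [9].
- Our use of Plancherel's theorem in time is a scalar version of the Kato smoothing argument in [3].

### 1.4 Facts used without proof

We use two textbook results.

**(S1)** If $V$ is real, $\langle x\rangle V\in L^1$ and $H$ has no eigenvalues, then $\mathcal F$ is unitary on $L^2(\mathbb R)$ and $\mathcal FH\mathcal F^*=k^2$ [15, Chapter 5].

**(S2)** Let $V\in L^1$ be real, and let $\|u_0\|_{H^1}+\|xu_0\|_2\le\varepsilon$ be small. Then (1) has a unique solution $u\in C(\mathbb R;H^1)$. It satisfies $xu\in C(\mathbb R;L^2)$, $\|u(t)\|_{H^1}\lesssim\varepsilon$ and $\|xu(t)\|_2\lesssim\varepsilon\langle t\rangle$.

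Fact (S2) follows from a contraction argument in the algebra $H^1$ (the form domain of $H$), conservation of mass and energy, and the inequality $|\frac d{dt}\|xu\|_2|\le2\|\partial_xu\|_2$. See [1, §3.5 and §6.5].

## 2. The resonance and the eigenfunctions

**Lemma 1.** *The resonance is positive. Hence $\varphi(\pm\infty)=1$, and $\varphi$ and $1/\varphi$ are bounded. The functions $w=\varphi'/\varphi$ and $\omega(x)=\int_{|z|\ge|x|}|w(z)|\,dz$ satisfy*
$$
\langle x\rangle w\in L^1\cap L^\infty,\qquad\omega\in L^1,\qquad|\varphi-1|\lesssim\omega\lesssim\langle x\rangle^{-1}. \tag{3}
$$

*Proof.* Since $\varphi$ is bounded and $\varphi''=V\varphi\in L^1$, we have $\varphi'(\pm\infty)=0$. Thus $|\varphi'(x)|\lesssim\int_{|z|\ge|x|}|V|$, and (A1) gives $\langle x\rangle\varphi'\in L^1\cap L^\infty$. So (3) follows once we know that $\varphi>0$.

By (A2), the form $Q(h,\eta)=\int(h'\eta'+Vh\eta)$ is nonnegative on real $H^1$ functions. It remains nonnegative on bounded real functions with derivative in $L^2$. To see this, multiply by a cutoff $\chi(x/R)$, whose derivative tends to $0$ in $L^2$ as $R\to\infty$.

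Suppose that $\varphi(x_0)=0$, and put $h=\varphi\mathbf 1_{x>x_0}$. Integration by parts gives $Q(h,h)=0$ and $Q(h,1)=-\varphi'(x_0)$. The Cauchy–Schwarz inequality for $Q$ then gives $\varphi'(x_0)=0$. Hence $\varphi\equiv0$, a contradiction. ∎

Since $V=w'+w^2$, we have $H=-(\partial_x+w)(\partial_x-w)$. This reduces the eigenvalue equation to a first-order system with no singularity at $k=0$.

Call $\sigma(x,k)$ a *symbol* if $|\sigma|\lesssim1$ and $|\partial_x\sigma|\lesssim\langle x\rangle|w(x)|$, uniformly in $k\ne0$.

**Lemma 2.** *There are functions $a(x,k)$ and $b(x,k)$, Lipschitz in $k\in\mathbb R$, such that $a,b,\partial_ka,\partial_kb$ are symbols and the functions $E_\pm=ae^{ikx}\pm be^{-ikx}$ satisfy*
$$
E_+=E,\qquad(\partial_x\mp w)E_\pm=ikE_\mp,\qquad E_\pm(x,0)=\varphi(x)^{\pm1}. \tag{4}
$$
*Moreover,*
$$
|a(x,k)-1|+|b(x,-k)|\lesssim\omega(x)\qquad\text{when }xk<0. \tag{5}
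$$

*Proof.* Consider the Zakharov–Shabat system
$$
\partial_xa=we^{-2ikx}b,\qquad\partial_xb=we^{2ikx}a. \tag{6}
$$
Its coefficients and their $k$-derivatives are bounded by $2\langle x\rangle|w|\in L^1$. Let $(a^\pm,b^\pm)$ be the solution equal to $(1,0)$ at $x=\pm\infty$. The $j$-th term of its Picard series, and the $k$-derivative of that term, are bounded by $C^j/j!$. So this solution is bounded and $C^1$ in $k$ with bounded derivative, uniformly for $x\in[-\infty,\infty]$.

The system conserves $|a|^2-|b|^2$, so $|a^\pm|\ge1$. Define
$$
(a,b)(x,k)=\frac{(a^\pm,b^\pm)(x,k)}{a^\pm(\mp\infty,k)}\qquad\text{for }\pm k\ge0 .
$$
At $k=0$, the pair $\frac12(\varphi+\varphi^{-1},\varphi-\varphi^{-1})$ solves (6) and equals $(1,0)$ at both ends of the line. Both definitions therefore reduce to this pair at $k=0$. Hence $a$ and $b$ are Lipschitz across $k=0$, and $E_\pm(x,0)=\varphi^{\pm1}$.

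The symbol bounds follow from (6) and its $k$-derivative. By construction,
$$
a(\mp\infty,k)=1,\qquad b(\pm\infty,k)=0\qquad\text{for }\pm k\ge0. \tag{7}
$$
Integrating (6) from $x$ to $\operatorname{sgn}(x)\infty$ now gives (5).

The middle identity in (4) is a restatement of (6), and it implies $-E_+''+VE_+=k^2E_+$. By (7), $E_+$ satisfies (2) with $\tau(k)=a(\pm\infty,k)$ and $\rho(k)=b(\mp\infty,k)$ for $\pm k>0$. Thus $E_+=E$. ∎

Put $D_\pm=(\partial_ka)e^{ikx}\pm(\partial_kb)e^{-ikx}$, so that
$$
\partial_kE_\pm=ixE_\mp+D_\pm. \tag{8}
$$
Define
$$
\mathcal F_\pm h=\frac1{\sqrt{2\pi}}\int\overline{E_\pm}\,h\,dx,\qquad K_\pm h=\frac1{\sqrt{2\pi}}\int\overline{D_\pm}\,h\,dx .
$$
Thus $\mathcal F_+=\mathcal F$. All four operators are bounded on $L^2$. Indeed, for a symbol $\sigma$ and $h\in L^1\cap L^2$,
$$
\int\sigma e^{\pm ikx}h\,dx=\sigma(-\infty,k)\int e^{\pm ikx}h\,dx+\int\partial_z\sigma(z,k)\Big(\int_z^\infty e^{\pm ikx}h\,dx\Big)dz .
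$$
By Minkowski's inequality and Plancherel's theorem, the $L^2_k$ norm of this is $\lesssim(1+\|\langle x\rangle w\|_1)\|h\|_2$.

## 3. The linear estimate

For $t\ge1$ define
$$
M_tv(x)=\frac{e^{-ix^2/4t}}{\sqrt{-2it}}\,\varphi(x)\,v\Big(-\frac x{2t}\Big),\qquad U_t=e^{-itk^2}\mathcal FM_t .
$$
By Lemma 1 and (S1), these operators and their inverses are bounded on $L^2$, uniformly in $t$.

**Proposition 3.** *The operator $U_t$ is an isomorphism of $H^1(\mathbb R)$. For $v\in H^1$, uniformly in $t\ge1$,*
$$
\partial_kU_tv=e^{-itk^2}\big(\mathcal F_-M_tv'+K_+M_tv\big), \tag{9}
$$
$$
\|v\|_{H^1}\lesssim\|U_tv\|_{H^1}\lesssim\|v\|_{H^1}, \tag{10}
$$
$$
\|U_tv-v\|_\infty\lesssim t^{-1/4}\|v\|_{H^1}. \tag{11}
$$

*Proof of (9) and (10).* Let $J=-2t(\partial_x-w)-ix$. Its formal adjoint is $J^*=2t(\partial_x+w)+ix$. Since $(\partial_x-w)\varphi=0$, direct differentiation gives
$$
JM_tv=M_tv' .
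$$
By (4) and (8),
$$
\partial_k(e^{itk^2}E_+)=e^{itk^2}(J^*E_-+D_+),\qquad\partial_k(e^{itk^2}E_-)=e^{itk^2}(-JE_++D_-). \tag{12}
$$
No delta function appears at $k=0$, because $E_\pm$ are Lipschitz in $k$.

Conjugate the first identity and integrate it against a compactly supported $h\in H^1$. This gives
$$
\partial_k(e^{-itk^2}\mathcal Fh)=e^{-itk^2}(\mathcal F_-Jh+K_+h). \tag{13}
$$
This holds for every real $t$, and it extends by density to all $h\in H^1$ with $xh\in L^2$. Taking $h=M_tv$ proves (9) and the upper bound in (10) for $v\in C_c^\infty$, and hence for all $v\in H^1$.

Conversely, let $g\in C_c^\infty$ and $v=U_t^{-1}g$. By (S1),
$$
M_tv(x)=\frac1{\sqrt{2\pi}}\int E_+(x,k)e^{itk^2}g(k)\,dk. \tag{14}
$$
Apply $J$, use the second identity in (12), and integrate by parts in $k$:
$$
M_tv'=\mathcal F_-^*(e^{itk^2}g')+K_-^*(e^{itk^2}g).
$$
Thus $\|U_t^{-1}g\|_{H^1}\lesssim\|g\|_{H^1}$, and by density this holds for all $g\in H^1$.

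*Proof of (11).* By (10) and density, we may again take $v=U_t^{-1}g$ with $g\in C_c^\infty$. Fix $x\ne0$, and put
$$
y=-\frac x{2t},\qquad G(k)=a(x,k)g(k)+b(x,-k)g(-k).
$$
Then $\|G\|_{H^1}\lesssim\|g\|_{H^1}$, uniformly in $x$. The integral in (14) equals $\int e^{ikx+itk^2}G(k)\,dk$. Completing the square gives
$$
\varphi(x)v(y)=\sqrt{\frac{-it}\pi}\int e^{it(k-y)^2}G(k)\,dk=\frac1{\sqrt{2\pi}}\int e^{iy\xi}e^{-i\xi^2/4t}\,\widehat G(\xi)\,d\xi ,
$$
where $\widehat G$ is the ordinary Fourier transform. By Cauchy–Schwarz,
$$
|\varphi(x)v(y)-G(y)|\lesssim\int\min(1,\xi^2/t)\,|\widehat G(\xi)|\,d\xi\lesssim t^{-1/4}\|G'\|_2 .
$$

It remains to compare $G(y)$ with $\varphi(x)g(y)$. By (4), the function $k\mapsto G(k)-\varphi(x)g(k)$ vanishes at $k=0$. Its value at $y$ is therefore $O(|y|^{1/2}\|g\|_{H^1})$. Since $xy<0$, (3) and (5) show that this value is also $O(|x|^{-1}\|g\|_\infty)$. Finally,
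$$
\min(|y|^{1/2},|x|^{-1})\le t^{-1/3}.
$$
Dividing by $\varphi(x)$ gives $|v(y)-g(y)|\lesssim t^{-1/4}\|g\|_{H^1}$, and (10) completes the proof. ∎

## 4. Proof of the theorem

Let $u$ be the solution given by (S2), so that $g=e^{-itk^2}\mathcal Fu$. For $|t|\le1$, part (a) follows from (S2), (13) and the bound $\|\mathcal Fh\|_\infty\lesssim\|h\|_1$.

For $t\ge1$ put
$$
v(t)=M_t^{-1}u(t),\qquad n=|v|^2v,\qquad p(t,y)=\varphi(-2ty)^2,\qquad Y(t)=\|v(t)\|_{H^1}.
$$
Then $g=U_tv$. Since $v'=M_t^{-1}Ju$, (S2) shows that $v\in C([1,\infty);H^1)$ and $Y(1)\lesssim\varepsilon$.

Both $u$ and $|u|^2u$ lie in $C(\mathbb R;L^1)$. By Duhamel's formula, $g(\cdot,k)$ is therefore $C^1$ for each $k$, and
$$
\partial_tg=i\lambda e^{-itk^2}\mathcal F(|u|^2u)=\frac{i\lambda}{2t}\,U_t(pn). \tag{15}
$$

Fix $T\ge1$ and let $\delta=\sup_{1\le t\le T}\|v(t)\|_\infty$. In Steps 1–3 we work on $[1,T]$, where $\|n\|_{H^1}\lesssim\delta^2Y$.

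### Step 1. The $H^1$ estimate

We have $M_t(pn)=\varphi^2M_tn$ and $M_t((pn)')=\varphi^2M_tn'-4t\varphi\varphi'M_tn$. Hence (9) and (15) give
$$
\partial_k\partial_tg=-2i\lambda e^{-itk^2}\mathcal F_-(\varphi\varphi'M_tn)+O_{L^2}(t^{-1}\delta^2Y).
$$
The factor $\varphi'$ is localized, so we freeze $n$ at the origin. The bounds $|e^{-ix^2/4t}-1|\le|x|t^{-1/2}$ and $|n(t,y)-n(t,0)|\le|y|^{1/2}\|n'\|_2$ give
$$
\big|M_tn(x)-(-2it)^{-1/2}\varphi(x)\,n(t,0)\big|\lesssim t^{-1}\langle x\rangle\|n\|_{H^1}.
$$
Since $\langle x\rangle\varphi'\in L^2$ by (3), we obtain
$$
\partial_k\partial_tg=e^{-itk^2}m(k)F(t)+O_{L^2}(t^{-1}\delta^2Y), \tag{16}
$$
where
$$
m=\mathcal F_-(\varphi^2\varphi'),\qquad F(t)=\lambda\sqrt{-2i}\;t^{-1/2}n(t,0).
$$

The function $m$ is bounded and Lipschitz, because $|E_-|+|\partial_kE_-|\lesssim\langle x\rangle$ and $\langle x\rangle\varphi'\in L^1$. Since $E_-(x,0)=1/\varphi$,
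$$
\sqrt{2\pi}\,m(0)=\int\varphi\varphi'\,dx=\tfrac12\big(\varphi(+\infty)^2-\varphi(-\infty)^2\big)=0 .
$$
Therefore $|m(k)|^2\lesssim|k|$. The substitution $\mu=k^2$ and Plancherel's theorem give
$$
\Big\|m(k)\int_1^te^{-isk^2}F(s)\,ds\Big\|_{L^2_k}^2\lesssim\int_0^\infty\Big|\int_1^te^{-is\mu}F(s)\,ds\Big|^2d\mu\lesssim\int_1^t|F(s)|^2ds\lesssim\delta^6\log t .
$$
Now integrate (16) in time. Using (10) and $\|g(t)\|_2=\|u(t)\|_2\lesssim\varepsilon$, we get
$$
Y(t)\lesssim\varepsilon+\delta^3\sqrt{\log t}+\delta^2\int_1^tY(s)\,\frac{ds}s. \tag{17}
$$

### Step 2. The asymptotic ODE

By (3), $\varphi^2-1\in L^1$. Hence
$$
\|U_t(pn)-U_tn\|_\infty\lesssim\|(\varphi^2-1)M_tn\|_1\lesssim t^{-1/2}\|n\|_\infty\lesssim t^{-1/2}\delta^2Y .
$$
Applying (11) to $n$ and to $v$ gives
$$
\|U_tn-n\|_\infty\lesssim t^{-1/4}\delta^2Y,\qquad\|g-v\|_\infty\lesssim t^{-1/4}Y. \tag{18}
$$
So (15) becomes, uniformly in $k$,
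$$
\partial_tg(t,k)=\frac{i\lambda}{2t}|v(t,k)|^2g(t,k)+O(t^{-5/4}\delta^2Y). \tag{19}
$$

### Step 3. The bootstrap

Suppose that $\delta\le\sqrt\varepsilon$. Apply Gronwall's inequality to (17), and use $\delta\sqrt{\log t}\le t^{\delta^2}$:
$$
Y(t)\lesssim\big(\varepsilon+\delta^3\sqrt{\log t}\big)t^{C\delta^2}\lesssim\varepsilon\,t^{(C+1)\delta^2}. \tag{20}
$$
For small $\varepsilon_0$ the last exponent is at most $1/8$.

The coefficient of $g$ in (19) is purely imaginary, so its integrating factor has modulus one. Hence
$$
\|g(t)\|_\infty\lesssim\varepsilon+\delta^2\int_1^ts^{-5/4}Y(s)\,ds\lesssim\varepsilon .
$$
By (18), also $\|v(t)\|_\infty\lesssim\varepsilon$.

Thus $\delta\le\sqrt\varepsilon$ implies $\delta\le C_1\varepsilon$, with $C_1$ independent of $T$. For small $\varepsilon_0$ we have $C_1\varepsilon\le\frac12\sqrt\varepsilon$. Since $\delta$ is continuous in $T$ and is $O(\varepsilon)$ at $T=1$, it follows that $\delta\le C_1\varepsilon$ for every $T$.

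Set $C_0=(C+1)C_1^2$, and decrease $\varepsilon_0$ so that $\kappa\le1/8$. Then
$$
\|v(t)\|_\infty+\|g(t)\|_\infty+t^{-\kappa}Y(t)\lesssim\varepsilon\qquad(t\ge1). \tag{21}
$$
Together with (10) and $u=M_tv$, this proves (a) for $t\ge1$.

### Step 4. Modified scattering

By (18), (19) and (21),
$$
\partial_tg=\frac{i\lambda}{2(1+t)}|g|^2g+O(\varepsilon^3t^{-5/4+\kappa}).
$$
Let $\Theta(t,k)=\int_0^t|g(s,k)|^2\frac{ds}{2(1+s)}$. Then $\partial_t(ge^{-i\lambda\Theta})=O(\varepsilon^3t^{-5/4+\kappa})$. So $ge^{-i\lambda\Theta}$ converges uniformly to a bounded function $W$, at the rate stated in (b).

By (b), $\partial_t(\Theta-\frac12|W|^2\log t)=O(\varepsilon^2t^{-5/4+\kappa})$. Hence there is a real function $\theta(k)$ with
$$
\Theta=\tfrac12|W|^2\log t+\theta+O(\varepsilon^2t^{-1/4+\kappa}).
$$
Put $\widetilde W=e^{i\lambda\theta}W$. Then (b), (18) and (21) give
$$
v=\widetilde We^{\frac{i\lambda}2|W|^2\log t}+O(\varepsilon t^{-1/4+\kappa}).
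$$
Applying $M_t$ proves (c).

### Step 5. Negative times

The function $\overline{u(-t)}$ solves (1) with data $\overline{u_0}$. This gives the decay of $u$ for $t\le0$. It also gives the bounds in (a) for $\mathcal F\overline{f(t)}$ when $t\le0$, where $f=e^{-itH}u$.

To pass to $g=\mathcal Ff$, we use the standard relation
$$
\overline{E(x,k)}=\overline{\rho(k)}\,E(x,k)+\overline{\tau(k)}\,E(x,-k). \tag{22}
$$
To verify it for $\pm k>0$, note that
$$
(\bar b,\bar a)(x,k)-\overline{\rho(k)}\,(a,b)(x,k)-\overline{\tau(k)}\,(b,a)(x,-k)
$$
solves (6). By (7), its first component vanishes at $\mp\infty$ and its second at $\pm\infty$. Conservation of $|a|^2-|b|^2$ then forces this solution to vanish, which gives (22).

By (22),
$$
\overline{\mathcal Ff(k)}=\rho(k)\,(\mathcal F\bar f)(k)+\tau(k)\,(\mathcal F\bar f)(-k).
$$
By Lemma 2, $\tau$ and $\rho$ are bounded and Lipschitz on each half-line, with $\tau(0\pm)=1$ and $\rho(0\pm)=0$. They are therefore Lipschitz on $\mathbb R$, and the $L^\infty$ and $H^1$ bounds pass from $\mathcal F\bar f$ to $\mathcal Ff$. This proves (a) for $t\le0$ and completes the proof. ∎

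## 5. Comparison of the asymptotic formulas

The physical-space formula in [3, Remark 1.4] is written without the factor $\varphi(x)$. Apart from that factor and the signs in the phases, which we have computed from (1), it agrees with (c). By (3), one may replace $\varphi$ by $1$ in (c) when $|x|\ge t^{1/4}$, with the same error.

For bounded $x$ the factor is needed unless $V=0$. Indeed, (b) and (18) give
$$
\sqrt{2t}\,|u(t,x)|\to\varphi(x)|W(0)|\qquad\text{for each fixed }x.
$$
Moreover $|W(0)|=|\mathcal Fu_0(0)|+O(\varepsilon^3)$, by Step 4 and the first equality in (15) on $[0,1]$. So this limit is in general nonzero and depends on $x$. The possibility of a correction proportional to the zero-frequency value of the profile was anticipated in [12, Section 3].
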